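\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\ms}{\mathcal S}
\newcommand{\me}{\mathcal E}
\newcommand{\mq}{\mathcal Q}
\newcommand{\mw}{\mathcal W}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\intrr}{\iint_{\R^d\times\R^d}}

\title[Modulated energy estimates via polyharmonic resolvents]{Modulated energy estimates for singular kernels via polyharmonic resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimate of Choi and Jung for the modulated interaction energy of $K(x)=|x|^{-\alpha}$, $0<\alpha<d$. Convolution with $K$ is a positive superposition, or a limit, of resolvents of an integer power of the Laplacian. For each resolvent, the estimate follows from integration by parts and the classical Sobolev inequalities. One argument covers every $\alpha$, with no dimension extension and no fractional commutator estimate.
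\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the singular kernel
\begin{equation}\label{kernel}
K(x)=|x|^{-\alpha},\qquad x\in\R^d,\quad 0<\alpha<d,
\end{equation}
and its modulated interaction energy $\frac12\intr(\rho-\bar\rho)K\star(\rho-\bar\rho)\,dx$, which measures the distance between two densities $\rho,\bar\rho\ge0$. Choi and Jung \cite[Theorem 1.1]{CJ} bounded the growth of this energy along two continuity equations, and deduced small inertia and hydrodynamic limits for kinetic equations. Our aim is a simpler proof of their bound. To state it, let $m\ge1$ be the integer with
\begin{equation}\label{def_m}
2m-2<d-\alpha\le 2m,
\end{equation}
and set, with the convention $d/0=\infty$,
\[
N(u):=\|\nabla u\|_{L^\infty(\R^d)}+\|\nabla^m u\|_{L^{\frac{d}{m-1}}(\R^d)}.
\]
Throughout, $C_d$ denotes a constant depending only on $d$.

\begin{theorem}\label{thm_main}
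Let $T>0$ and let $K$ be as in \eqref{kernel}. Assume that the densities $\rho,\bar\rho\ge 0$ and the velocity fields $u,\bar u$ have the following properties:
\begin{enumerate}
\item[(i)] $\pa_t\rho+\nabla\cdot(\rho u)=0$ and $\pa_t\bar\rho+\nabla\cdot(\bar\rho\bar u)=0$ as distributions;
\item[(ii)] $\displaystyle\sup_{0\le t<T}\intr\big(\rho|u|^2+\bar\rho|\bar u|^2+\rho K\star\rho+\bar\rho K\star\bar\rho\big)\,dx<\infty$;
\item[(iii)] $\rho,\bar\rho\in\mc([0,T);L^1(\R^d))$ and $N(u)\in L^\infty(0,T)$.
\end{enumerate}
Then, with $C=C_d\|N(u)\|_{L^\infty(0,T)}$, the inequality
\begin{equation}\label{res}
\frac12\frac{d}{dt}\intr(\rho-\bar\rho)K\star(\rho-\bar\rho)\,dx
\le\intr\bar\rho(u-\bar u)\cdot\nabla K\star(\rho-\bar\rho)\,dx
+C\intr(\rho-\bar\rho)K\star(\rho-\bar\rho)\,dx
\end{equation}
holds on $[0,T)$. For nonsmooth solutions its terms are defined in Remark \ref{rmk_weak}.
\end{theorem}

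\begin{remark}
These are the hypotheses of \cite{CJ}, written without cases. If $\alpha\ge d-2$, then $m=1$ and only $\nabla u\in L^\infty$ is required. If $\alpha<d-2$, then $m=(d-\alpha)/2$ when this number is an integer, and $m=\lfloor(d-\alpha)/2\rfloor+1$ otherwise. In the last case, the description of $C$ in \cite{CJ} prints the exponent $d/(m-2)$ for $\nabla^m u$. We read it as $d/(m-1)$, in agreement with the hypothesis and the proof there.
\end{remark}

\begin{remark}\label{rmk_red}
The difference $g:=\rho-\bar\rho$ solves
\begin{equation}\label{eq_g}
\pa_t g+\nabla\cdot J=0,\qquad J:=\rho u-\bar\rho\bar u=\bar\rho(u-\bar u)+gu.
\end{equation}
For smooth decaying solutions, the left side of \eqref{res} therefore equals $\intr J\cdot\nabla K\star g\,dx$. As in \cite{CJ}, the theorem then reduces to
\begin{equation}\label{ess}
\left|\intr g\,u\cdot\nabla K\star g\,dx\right|\le C_dN(u)\intr g\,K\star g\,dx.
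\end{equation}
\end{remark}

\begin{remark}\label{rmk_weak}
Under (i)--(iii) alone, the force $\nabla K\star g$ may be only a distribution, so we define its work by mollification. Let $K_\e:=K\star\eta_\e$, where $\eta_\e$ is a standard even, compactly supported mollifier, and put
\[
\mw_\e(t):=\intr\bar\rho(u-\bar u)\cdot\nabla K_\e\star g\,dx.
\]
If $u$ is unbounded, this integral is improper: we insert a factor $\chi(x/R)$, where $\chi\in\mc_c^\infty(\R^d)$ equals $1$ near the origin, and let $R\to\infty$. We prove \eqref{res} integrated over every $[t_1,t_2]\subset[0,T)$, with $\lim_{\e\to0}\int_{t_1}^{t_2}\mw_\e\,dt$ as the first term on the right. The existence of these limits is part of the conclusion.

If $\bar\rho(u-\bar u)$ and $\nabla K\star g$ lie in Lebesgue spaces on $\R^d\times(0,T)$ with conjugate exponents, this term is the ordinary integral. The identity \eqref{identity} below then shows that the energy is absolutely continuous. Hence \eqref{res} holds for almost every $t$, and for every $t$ when its terms are continuous. In general the mollification cannot be omitted; see Remark \ref{rmk_ex}.
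\end{remark}

Inequalities like \eqref{ess} are central to the theory of mean-field limits. For $\alpha\ge d-2$ they appear in the work of Duerinckx \cite{Due} and Serfaty \cite{Ser}, based on the extension of Caffarelli and Silvestre \cite{CS}. Choi and Jung reach $\alpha<d-2$ in four cases. The two fractional cases need a higher-order extension, weighted identities for a degenerate elliptic operator, and a Leibniz formula for its powers. Nguyen, Rosenzweig and Serfaty \cite[Proposition 3.1]{NRS} treat all $\alpha$ with a fractional Sobolev norm of $u$, which is sharp \cite{HRS2}. That refinement is not part of Theorem \ref{thm_main}, and we do not recover it. One can also derive \eqref{ess} from fractional Kato--Ponce commutator estimates \cite{Li}, but the work then lies in their proof by paraproducts.

Two recent papers are closest to ours, as both decompose the kernel. Hess-Childs, Rosenzweig and Serfaty \cite{HRS1} write $K$ as an average of rescaled Bessel potentials of order between $d$ and $d+2$. They estimate each piece by \cite{Li} and a dimension extension. The preprint \cite{KL} proves commutator estimates for positive superpositions of Yukawa kernels, a class which contains $K$ when $d-2\le\alpha<d$. This is our decomposition for $m=1$, and we claim no novelty in that range. Such superpositions cannot represent $K$ when $\alpha<d-2$, since they make $|\xi|^2\widehat K(\xi)$ nondecreasing in $|\xi|$.

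\subsection{Ideas of the proof}
Fix $g$ and $u$. The potentials $h$ that satisfy
\begin{equation}\label{cone}
\left|\intr g\,u\cdot\nabla h\,dx\right|\le C_dN(u)\intr g\,h\,dx
\end{equation}
form a convex cone, and \eqref{ess} says that $K\star g$ belongs to it. For each $\lambda>0$, the solution $h_\lambda$ of the differential equation
\begin{equation}\label{resolvent}
\lambda h_\lambda+(-\Delta)^mh_\lambda=g
\end{equation}
belongs to the cone. This is the usual energy estimate of integer order for $u\cdot\nabla$, which \cite[Section 3]{CJ} uses with $\lambda=0$ when $d-\alpha=2m$. When $d-\alpha<2m$, scaling gives
\[
K\star g=c\int_0^\infty h_\lambda\,\lambda^{-\frac{d-\alpha}{2m}}\,d\lambda,\qquad c>0,
\]
so $K\star g$ belongs to the cone as well.

The last identity is the classical resolvent formula for fractional powers \cite{Bal}. With $m=1$, such a formula was used in \cite{BHL} to commute a fractional Laplacian with a vector field. Our contribution is to apply it to $(-\Delta)^m$, with $m$ chosen by \eqref{def_m}. The second inequality in \eqref{def_m} gives the representation of $K$, and the first makes the Sobolev inequality available. No pointwise information on the kernel of the resolvent is needed.

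Section \ref{sec_smooth} contains the whole proof of \eqref{ess}, and replaces Sections 2 and 3 and the appendix of \cite{CJ}. Section \ref{sec_weak} justifies Remark \ref{rmk_red} for weak solutions, a step that is carried out formally in \cite{CJ}.

\section{Modulated interaction energy estimates: smooth densities}\label{sec_smooth}

In this section time is fixed, $N(u)<\infty$, and $\ms$ denotes the space of real Schwartz functions on $\R^d$. We write $\nabla^k h=(\pa_{i_1}\cdots\pa_{i_k}h)_{i_1,\dots,i_k}$. We use the Sobolev and Gagliardo--Nirenberg inequalities of integer order \cite[Lecture II]{Nir}:
\begin{align}
\|w\|_{L^{\frac{2d}{d-2k}}}&\le C_d\|\nabla^kw\|_{L^2},
&&0\le 2k<d,\quad w\in\ms,\label{sob}\\
\|\nabla^kw\|_{L^{\frac dk}}&\le C_d\|w\|_{L^\infty}^{1-\frac kn}\|\nabla^nw\|_{L^{\frac dn}}^{\frac kn},
&&0<k<n<d,\quad w\in L^\infty,\quad \nabla^nw\in L^{\frac dn}.\label{gn}
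\end{align}

\begin{lemma}\label{lem_local}
Let $h\in\ms$, $\lambda>0$ and $g=\lambda h+(-\Delta)^mh$. Then \eqref{cone} holds, with a constant independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $0\le k\le m-1$, so that $2k<d$ by \eqref{def_m}. We have $\|\nabla^{k+1}u\|_{L^{d/k}}\le C_dN(u)$. This is immediate for $k=0$ and $k=m-1$, and for the other $k$ it is \eqref{gn} with $w=\nabla u$ and $n=m-1$. The Leibniz rule, H\"older's inequality and \eqref{sob} now bound the commutator $\mathsf R:=\nabla^m(u\cdot\nabla h)-(u\cdot\nabla)\nabla^mh$:
\[
\|\mathsf R\|_{L^2}\le C_d\sum_{k=0}^{m-1}\|\nabla^{k+1}u\|_{L^{\frac dk}}\|\nabla^{m-k}h\|_{L^{\frac{2d}{d-2k}}}\le C_dN(u)\|\nabla^mh\|_{L^2}.
\]
Since $h\in\ms$ and $u$ grows at most linearly, we may integrate by parts:
\begin{align*}
\intr g\,u\cdot\nabla h\,dx
&=\intr\big(\lambda h\,u\cdot\nabla h+\nabla^mh:\nabla^m(u\cdot\nabla h)\big)\,dx\\
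&=-\frac12\intr(\nabla\cdot u)\big(\lambda h^2+|\nabla^mh|^2\big)\,dx+\intr\nabla^mh:\mathsf R\,dx.
\end{align*}
The absolute value of the last line is at most
\[
C_dN(u)\intr\big(\lambda h^2+|\nabla^mh|^2\big)\,dx=C_dN(u)\intr g\,h\,dx.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_ess}
The inequality \eqref{ess} holds for all $\alpha\in(0,d)$ and $g\in\ms$.
\end{proposition}

\begin{proof}
For $\lambda>0$, define $h_\lambda\in\ms$ by $\widehat{h_\lambda}=\widehat g/(\lambda+|\xi|^{2m})$. It solves \eqref{resolvent}, so it satisfies \eqref{cone} by Lemma \ref{lem_local}. Recall that $\widehat{K\star g}=c\,|\xi|^{\alpha-d}\,\widehat g$ with $c=c(\alpha,d)>0$ \cite[Chapter V, \S1]{Ste}. Set $\theta:=\frac{d-\alpha}{2m}\in(0,1]$. If $\theta<1$, the substitution $\lambda=|\xi|^{2m}\tau$ gives
\[
\int_0^\infty\frac{\lambda^{-\theta}\,d\lambda}{\lambda+|\xi|^{2m}}=b\,|\xi|^{\alpha-d},\qquad b:=\int_0^\infty\frac{\tau^{-\theta}\,d\tau}{1+\tau}\in(0,\infty).
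\]
By Fourier inversion,
\[
K\star g=\frac cb\int_0^\infty h_\lambda\,\lambda^{-\theta}\,d\lambda\quad\text{if }\theta<1,
\qquad\qquad
K\star g=c\lim_{\lambda\downarrow0}h_\lambda\quad\text{if }\theta=1.
\]
The integral converges absolutely in $W^{1,\infty}$, and the limit holds in $W^{1,\infty}$, because $(1+|\xi|)|\xi|^{\alpha-d}\,\widehat g\in L^1$. As $g$ and $gu$ are integrable, both integrals in \eqref{cone} are continuous linear functionals of $h\in W^{1,\infty}$. Thus \eqref{cone} passes from the $h_\lambda$ to $K\star g$.
\end{proof}

By Remark \ref{rmk_red}, this proves Theorem \ref{thm_main} for smooth decaying solutions.

\section{Modulated interaction energy estimates: densities of finite energy}\label{sec_weak}

The general case follows by dominated convergence, once the two sides of \eqref{ess} are written symmetrically. Define
\begin{align*}
\me(g)&:=\intrr K(x-y)\,g(x)g(y)\,dxdy,\\
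\mq(g)&:=\frac12\intrr\big(u(x)-u(y)\big)\cdot\nabla K(x-y)\,g(x)g(y)\,dxdy,
\end{align*}
and define $\me_\e$ and $\mq_\e$ in the same way from $K_\e$. The kernel $K_1$ is smooth, $\nabla^kK_1(x)=O(|x|^{-\alpha-k})$ at infinity, and $K_\e=\e^{-\alpha}K_1(\cdot/\e)$. Hence there is a constant $C'$, independent of $\e$, such that
\begin{equation}\label{dom}
|K_\e(x)|+|x||\nabla K_\e(x)|\le C'K(x).
\end{equation}
Moreover, $K_\e\to K$ and $\nabla K_\e\to\nabla K$ away from the origin. Since $u$ is Lipschitz, the integrands of all four forms are dominated by a fixed multiple of $K(x-y)|g(x)||g(y)|$.

\begin{lemma}\label{lem_rough}
If $\me(|g|)<\infty$, then $\me(g)\ge0$ and $|\mq(g)|\le C_dN(u)\,\me(g)$.
\end{lemma}

\begin{proof}
Let first $g\in\mc_c^\infty$. Then $\me(g)\ge0$ because $\widehat K\ge0$. Since $\nabla K_\e$ is odd,
\begin{equation}\label{sym}
\intr g\,u\cdot\nabla K_\e\star g\,dx=\mq_\e(g).
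\end{equation}
Letting $\e\to0$, we see that the bound on $\mq(g)$ is Proposition \ref{prop_ess}. By dominated convergence, both inequalities extend to bounded $g$ of compact support through mollification, and then to general $g$ through the truncations $g\mathbf 1_{\{|x|+|g|\le n\}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $g$ and $J$ be as in \eqref{eq_g}, and fix $[t_1,t_2]\subset[0,T)$. Apply the parallelogram law and $\me\ge0$ to the truncations of $\rho$ and $\bar\rho$. Monotone convergence gives
\begin{equation}\label{finite}
\me(|g|)\le\me(\rho+\bar\rho)\le2\me(\rho)+2\me(\bar\rho),
\end{equation}
which is bounded in time by (ii). By (ii), (iii) and the Cauchy--Schwarz inequality, $\|J\|_{L^1}$ is bounded on $[t_1,t_2]$. Thus \eqref{eq_g} may be tested against any smooth function of $x$ that is bounded together with its gradient. For $t_1\le s<s'\le t_2$, the test function $K_\e\star(g(s)+g(s'))$ yields
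\[
\me_\e(g(s'))-\me_\e(g(s))=\int_s^{s'}\!\intr J(t)\cdot\nabla K_\e\star\big(g(s)+g(s')\big)\,dxdt.
\]
Sum over a partition of $[t_1,t_2]$ and let its mesh tend to zero. Since $g\in\mc([t_1,t_2];L^1)$ and $\nabla K_\e$ is bounded, we obtain
\[
\frac12\me_\e(g(t_2))-\frac12\me_\e(g(t_1))=\int_{t_1}^{t_2}\!\intr J\cdot\nabla K_\e\star g\,dxdt=\int_{t_1}^{t_2}\big(\mw_\e+\mq_\e(g)\big)\,dt.
\]
The last equality uses $J=\bar\rho(u-\bar u)+gu$ and \eqref{sym}, which holds whenever $g,gu\in L^1$. If $u(t)$ is unbounded, apply \eqref{sym} to the fields $\chi(\cdot/R)u(t)$ and let $R\to\infty$. These fields are Lipschitz uniformly in $R\ge1$, so dominated convergence gives both the existence of $\mw_\e(t)$ and the same equality.

By \eqref{dom} and \eqref{finite}, the terms containing $\me_\e$ and $\mq_\e$ converge as $\e\to0$. Hence so does the remaining term, and
\begin{equation}\label{identity}
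\frac12\me(g(t_2))-\frac12\me(g(t_1))=\lim_{\e\to0}\int_{t_1}^{t_2}\mw_\e\,dt+\int_{t_1}^{t_2}\mq(g)\,dt.
\end{equation}
Bounding $\mq(g)$ by Lemma \ref{lem_rough} gives \eqref{res}.
\end{proof}

\begin{remark}\label{rmk_ex}
Under (i)--(iii) alone, \eqref{res} can fail if the first term on its right side is read as a Lebesgue integral, even a convergent one. The following example, which is not needed for the proof, adapts a construction of Zhikov \cite{Zhi}.

Take $d=3$, $\alpha=1$ and $r=|x|$. Let $\zeta\in\mc_c^\infty([0,1))$ equal $1$ near $0$, and let $\psi\in\mc_c^\infty(B_2)$ equal $1$ on $B_1$. Set
\[
h=\zeta(r)\frac{x_1}{r},\qquad V=\nabla\times\Big(\psi\,\frac{e_1\times x}{2r^2}\Big).
\]
Then $h\in W^{2,1}$, $\nabla\cdot V=0$, $|V|+|\Delta h|\lesssim r^{-2}\mathbf 1_{B_2}$, and $V=x_1x/r^4$ in $B_1$. For $A$ large and any $\kappa>0$, the stationary data
\[
\bar\rho=Ar^{-2}\mathbf 1_{B_2},\qquad\rho=\bar\rho-\frac{\Delta h}{4\pi},\qquad u=0,\qquad\bar\rho\bar u=-\kappa V
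\]
satisfy (i)--(iii), and $K\star g=h$. The pointwise product $\bar\rho(u-\bar u)\cdot\nabla h=\kappa\zeta'(r)x_1^2/r^4$ has integral $-4\pi\kappa/3$. With this value, \eqref{res} would read $0\le-4\pi\kappa/3+C\me(g)$, which is false for large $\kappa$. In contrast, $\mw_\e=0$ for every $\e$, because $V$ is divergence free.
\end{remark}

\end{document}
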